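\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bundles with a prescribed spectral curve]{The inverse spectral problem for a fixed \\ vector or principal bundle over a curve}
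\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a line bundle of degree at least $8g+3$ over a curve of genus $g\ge1$. We prove that every semistable vector bundle, of any rank, has an $L$-twisted endomorphism with any prescribed characteristic polynomial. Thus the direct image map from the Jacobian of every smooth spectral curve in $L$ is onto the moduli space of semistable bundles. For such $L$, this removes both generality assumptions from the dominance theorem of Beauville, Narasimhan and Ramanan.

The Hitchin map on a fixed semistable principal bundle is likewise surjective, for every reductive group, once $\deg L\ge14g+5$. The proof rests on the construction of unobstructed Borel reductions whose degrees are bounded linearly in the genus, independently of the group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a connected smooth complex projective curve of genus $g\ge1$, and $L$ is a line bundle over $X$. Consider a bundle $V$ of rank two with a trace-free map $\varphi\colon V\to V\otimes L$. The eigenvalues of $\varphi$ sweep out a double cover of $X$, branched along $\det\varphi\in H^0(X,L^2)$. When this cover is smooth, $V$ is the direct image of a line bundle on it. One may turn the construction around, and ask whether a \emph{given} bundle comes from a \emph{given} cover.

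The question makes sense in any rank $n$. A point $s=(s_1,\dots,s_n)$ of $\bigoplus_{i=1}^nH^0(X,L^i)$ defines a \textsl{spectral curve} $\pi\colon X_s\to X$ in the total space of $L$, with equation
\[
y^n+s_1y^{n-1}+\dots+s_n=0 .
\]
The inverse spectral problem asks for which pairs $(V,s)$ there is a map $\varphi\colon V\to V\otimes L$ with this characteristic polynomial. Our purpose is to solve it for all semistable $V$ and all $s$, under a hypothesis on $L$ which involves only the genus. We write $U_X(n,d)$ for the moduli space of semistable bundles of rank $n$ and degree $d$.

\begin{theorem}\label{mainvb}
Suppose $\deg L\ge8g+3$. Let $V$ be any semistable bundle of rank $n$ and degree $d$, and let $s$ be any point of $\bigoplus_{i=1}^nH^0(X,L^i)$.
\begin{enumerate}
\item There is a map $V\to V\otimes L$ with characteristic polynomial $s$. The space of such maps has a component of the expected dimension $\binom n2(\deg L-2g+2)$.
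\item If $X_s$ is reduced, then $V\cong\pi_*M$ for a line bundle $M$ over $X_s$.
\item If $X_s$ is smooth, then the rational map
\[
\pi_*\colon\mathrm{Pic}^{\,d+\binom n2\deg L}(X_s)\dashrightarrow U_X(n,d)
\]
is surjective.
\end{enumerate}
\end{theorem}

We recall what was known. Spectral curves for $L=K_X$ were studied by Hitchin \cite{Hit}. Beauville, Narasimhan and Ramanan \cite{BNR} set up the correspondence for any $L$. They showed that a general bundle is a direct image from a general spectral curve in $K_X$, so that $\pi_*$ is dominant. Their argument uses Laumon's theorem \cite{Lau} that a general bundle is very stable. On such a bundle the characteristic polynomial map for $L=K_X$ is finite, hence surjective. By Pauly and Pe\'on-Nieto \cite{PP}, finiteness fails for all other stable bundles. In the other direction, every bundle is a direct image from \emph{some} smooth spectral curve when $L$ is sufficiently positive; see Nikolaev \cite{Nik}. Over $\pp^1$ the problem concerns determinantal representations. It goes back to Dixon \cite{Dix}, and Larson and Vemulapalli \cite{LV} determined which bundles arise from a general spectral curve.

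In positive genus, the results of which we are aware require the bundle to be very stable or the spectral curve to be general. One obstacle is that the characteristic polynomial map of a special bundle need not be flat, however positive $L$ is (Remark \ref{notflat}).

To state the result for other structure groups we need some notation. Let $G$ be a connected reductive complex group which is not a torus. Fix a maximal torus and a Borel subgroup $T\subset B$, with positive roots $\Phi^+$. Let $p_1,\dots,p_r$ be homogeneous generators of $\cc[\fg]^G$, of degrees $d_1,\dots,d_r$, where $r=\dim T$. For a principal $G$-bundle $P$ they define the \textsl{Hitchin map}
\[
h_P\colon H^0(X,\ad P\otimes L)\longrightarrow\cB:=\bigoplus_{i=1}^rH^0(X,L^{d_i}).
\]
Put $\iota(P)=\lfloor\mu_{\max}(\ad P)\rfloor$. This vanishes if $P$ is semistable, since $\ad P$ is then semistable of degree zero \cite{RR}. Finally, put
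\[
c=\begin{cases}2&\text{if all simple factors of $G$ have type $A$ or $C$,}\\ 4&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{mainG}
Let $P$ be any principal $G$-bundle over $X$, and suppose
\[
\deg L\ \ge\ 2g+1+c\,\big(3g+1+\iota(P)\big).
\]
\begin{enumerate}
\item The map $h_P$ is surjective.
\item Let $S\subset X$ be finite. Every fibre of $h_P$ has a component of dimension $|\Phi^+|(\deg L-2g+2)$ whose general member is regular at all points of $S$.
\end{enumerate}
In particular, $\deg L\ge14g+5$ suffices for all groups $G$ and all semistable $P$.
\end{theorem}

Here an element of $\fg$ is called \textsl{regular} if its centralizer has dimension $r$.

The independence of the rank comes from the following statement about flags. A reduction $\sigma\colon X\to P/B$ determines a line bundle $\sigma^*\cL_\alpha$ for each root $\alpha$. We call $\sigma$ \textsl{unobstructed} if its normal bundle has no $H^1$.

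\begin{theorem}\label{mainflag}
\begin{enumerate}
\item Every principal $G$-bundle $P$ has an unobstructed reduction $\sigma$ to $B$ with
\[
|\deg\sigma^*\cL_\alpha|\ \le\ c\,\big(3g+1+\iota(P)\big)+1\quad\text{for all roots }\alpha .
\]
\item In particular, every semistable vector bundle has a complete flag of subbundles such that the degrees of any two of the successive quotients differ by at most $6g+3$.
\end{enumerate}
\end{theorem}

Unobstructed reductions to $B$ were constructed by Drinfeld and Simpson \cite{DS}. Bounds on the degrees of suitable flags were given by Atiyah \cite{At} for vector bundles and by Holla and Narasimhan \cite{HN} for principal bundles; those bounds depend on the group. Note that Theorem \ref{mainflag} bounds all the roots, not only the simple ones.

The bounds in Theorems \ref{mainvb} and \ref{mainflag} have the best possible order of growth in $g$. We do not determine the best constants. For instance, the true threshold in Theorem \ref{mainvb} lies between $2g+1$ and $8g+3$ (\S\ref{bounds}).

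The method is as follows. Since $h_P$ is weighted homogeneous, it is surjective provided its zero fibre has the expected dimension at a single point. We look for this point among the nilpotent fields preserving a well chosen flag. The description of nilpotent fields by flags is that of Laumon \cite{Lau} and Ginzburg \cite{Gin}, who let the bundle vary. Here the bundle is fixed, and may be very special.

In \S2 we give a criterion for smoothing a reduction to which rational curves have been attached. In \S3 we apply it twice to prove Theorem \ref{mainflag}. In \S4 we show that the flag of a sufficiently general nilpotent field cannot jump under deformation. This is elementary for vector bundles, and for other groups it follows from the solution of the Nash problem for Du Val singularities. Theorems \ref{mainvb} and \ref{mainG} are deduced by a dimension count in \S5.

\section{Borel reductions and a smoothing criterion}

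\subsection{Reductions and combs}

Let $P$ be a principal $G$-bundle. A character $\lambda$ of $T$ gives a line bundle $\cL_\lambda=P\times_B\cc_\lambda$ over $P/B$. We write $\cT=P\times_B(\fg/\fb)$ for the relative tangent bundle of $P/B\to X$, and $\fn$ for the nilradical of $[\fg,\fg]\cap\fb$. For a reduction $\sigma\colon X\to P/B$, put
\[
\cT_\sigma=\sigma^*\cT\qquad\text{and}\qquad\fn_\sigma=\sigma^*(P\times_B\fn)\subset\ad P .
\]
The bundle $\cT_\sigma$ is the normal bundle of $\sigma$. It is a quotient of $\ad P$ and is dual to $\fn_\sigma$. The bundle $\fn_\sigma$ has a filtration with quotients $\sigma^*\cL_\alpha$, for $\alpha\in\Phi^+$.

\begin{definition}
A \textsl{comb} in $P/B$ is a morphism $f\colon C\to P/B$ over $X$, where $C$ is a nodal curve obtained from $X$ by attaching disjoint trees of smooth rational curves, each at one point. The map $C\to X$ contracts the trees. The reduction $f|_X$ is the \textsl{handle} of the comb.
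\end{definition}

For a map $f$ from a projective curve to $P/B$ or to $G/B$, we define $\deg f$ to be the cocharacter of $T$ such that
\[
\langle\lambda,\deg f\rangle=-\deg f^*\cL_\lambda\quad\text{for all characters }\lambda .
\]
It is constant in connected flat families.

\subsection{Rational curves in the flag variety}

A map $u\colon\pp^1\to G/B$ is \textsl{very free} if $u^*T_{G/B}$ is ample. We need such a curve whose degree is small on every root.

\begin{lemma}\label{cascade}
There is an element $\beta$ of the coroot lattice with the following properties.
\begin{enumerate}
\item $|\langle\alpha,\beta\rangle|\le c$ for every root $\alpha$.
\item At any point of $G/B$, a general tangent vector is the derivative at $0$ of a very free map $\pp^1\to G/B$ of degree $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The longest element $w_0$ of the Weyl group is the product of the reflections in certain pairwise strongly orthogonal positive roots $\gamma_1,\dots,\gamma_l$, namely Kostant's cascade \cite{Kos}. Set $\beta=\sum\gamma_i^\vee$. By orthogonality,
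\[
\sum_i|\langle\alpha,\gamma_i^\vee\rangle|\ \le\ \sum_i\langle\alpha,\gamma_i^\vee\rangle\langle\gamma_i,\alpha^\vee\rangle\ =\ 4\sum_i\cos^2\angle(\alpha,\gamma_i)\ \le\ 4 .
\]
In type $A_{n-1}$ the cascade consists of the roots $e_i-e_{n+1-i}$ with $i\le n/2$, and in type $C_n$ of the roots $2e_i$. In both cases the coordinates of $\beta$ are $0$ or $\pm1$, so $|\langle\alpha,\beta\rangle|\le2$. This gives (1).

The homomorphisms $\SL_2\to G$ attached to the $\gamma_i$ commute with each other. Their product induces a map $u\colon\pp^1\to G/B$ of degree $\beta$, with $u(0)=B$ and $u(\infty)=w_0B$. The bundle $u^*T_{G/B}$ is generated by $\fg$, so it has no $H^1$. Moreover $\fg$ surjects onto the sum of its fibres at $0$ and $\infty$, because two opposite Borel subalgebras span $\fg$. Hence
\[
H^1\big(\pp^1,u^*T_{G/B}(-2)\big)=0 ,
\]
and $u$ is very free. The same vanishing shows that, on the space of maps sending $0$ to $B$, the derivative at $0$ defines a morphism to $\fg/\fb$ which is smooth at $u$. Since very freeness is an open condition and $G$ acts transitively on $G/B$, we obtain (2).
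\end{proof}

\subsection{Cohomological criterion for smoothing}

Attaching rational curves to a section and smoothing the result is a technique of Koll\'ar, Miyaoka and Mori \cite[II.7]{Kol} and of Graber, Harris and Starr \cite{GHS}. It was applied to subbundles by Popa and Roth \cite{PR}. In its usual form, each new rational curve removes one obstruction, and so their number would grow with $\dim G$. To avoid this, we choose the tangent vectors of the new curves to be the principal parts of a rational section of $\cT_\sigma$. Each curve then has the effect of twisting the whole of $\cT_\sigma$ by a point.

\begin{criterion}\label{smoothing}
Let $f\colon C\to P/B$ be a comb with handle $\sigma$, and let $A\subset X$ be the divisor of points where its trees are attached. Let $D\ne0$ be a reduced effective divisor disjoint from $A$, such that
\begin{equation}\label{hyp}
H^1\big(X,\cT_\sigma(D-p)\big)=0\quad\text{for every }p\in D .
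\end{equation}
Then $P$ has an unobstructed reduction of degree $\deg f+(\deg D)\beta$.
\end{criterion}

\begin{proof}
Let $C'$ be the curve obtained from $C$ by attaching a copy $R_p$ of $\pp^1$ at each $p\in D$. Starting with $X\times\mathbb{A}^1$ and repeatedly blowing up smooth points of the fibre over $0$, we obtain a smooth surface $\mathcal{C}\to X\times\mathbb{A}^1$ whose fibre over $0$ is $C'$. Write this fibre as a divisor $C'=X+R$, where $R$ is the union of all the rational components. As $C'$ is principal,
\[
\cO_{\mathcal C}(-X)|_X\cong\cO_X(A+D).
\]
All maps to $P/B$ in this proof are maps over $X$.

\smallskip
\textit{Step 1.} We define a map on the divisor $X+C'=2X+R$. Composing the projection $2X\to X$ with $\sigma$ gives one extension of $\sigma$ to $2X$. All the extensions are obtained from this one by adding a section
\[
v\in H^0\big(X,\cT_\sigma\otimes\cO_{\mathcal C}(-X)\big)=H^0\big(X,\cT_\sigma(A+D)\big).
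\]
The scheme $2X\cap R$ consists of the first order neighbourhoods in $R$ of the points $q\in A+D$. The projection to $X$ is constant on each of these. So on such a neighbourhood, the extension defined by $v$ is the tangent vector
\[
v(q)\in\cT_\sigma|_q\otimes\cO_{\mathcal C}(-X)|_q=\mathrm{Hom}\big(T_qR,\cT_\sigma|_q\big).
\]

By \eqref{hyp}, for each $p\in D$ the values of $v$ on $A+p$ can be prescribed freely. Thus the sections $v$ whose value at each $q\in A$ is the derivative of $f$ along the tree at $q$ form a nonempty affine space, and this space surjects onto the fibre at each $p\in D$. Choose $v$ general in it. By Lemma \ref{cascade} (2), for each $p\in D$ there is a very free map $R_p\to(P/B)|_p$ of degree $\beta$, with value $\sigma(p)$ and derivative $v(p)$ at the node.

We now have maps on $2X$ and on $R$ which agree on $2X\cap R$. They glue to a map $2X+R\to P/B$. Its restriction $f'$ to $C'$ has degree $\deg f+(\deg D)\beta$.

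\smallskip
\textit{Step 2.} We claim that $\mathcal F=f'^*\cT\otimes\cO_{\mathcal C}(-X)$ satisfies $H^1(C',\mathcal F)=0$. Restrict first to the trees $R_q$ of $C$, for $q\in A$, and then restrict the kernel to $X$. This gives a filtration of $\mathcal F$ with quotients
\[
\bigoplus_{q\in A}f^*\cT|_{R_q}(-q),\qquad\cT_\sigma(D),\qquad\bigoplus_{p\in D}f'^*\cT|_{R_p}(-2p).
\]
The first has no $H^1$, because $f^*\cT|_{R_q}$ is globally generated and $H^1(R_q,\cO(-q))=0$. The second has none by \eqref{hyp}. The third has none because the maps on the $R_p$ are very free.

\smallskip
\textit{Step 3.} For $k\ge1$, the ideal of $X+kC'$ in $X+(k+1)C'$ has square zero and is isomorphic to $\cO_{\mathcal C}(-X)|_{C'}$. Since $P/B\to X$ is smooth, the obstruction to extending a map from the first divisor to the second lies in $H^1(C',\mathcal F)$. By Step 2, the map of Step 1 extends to all orders. By Grothendieck's existence theorem, the result is a morphism $F$ to $P/B$ from the base change of $\mathcal C$ to $\operatorname{Spec}\cc[[\tau]]$.

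The generic fibre of $F$ is a reduction of $P$ over $\cc((\tau))$ of degree $\deg f'$. On that fibre $\cO_{\mathcal C}(-X)$ is trivial. So this reduction is unobstructed, by Step 2 and semicontinuity applied to $F^*\cT\otimes\cO_{\mathcal C}(-X)$. The unobstructed reductions of a given degree form a scheme of finite type over $\cc$. We have shown that it is nonempty, so it has a complex point.
\end{proof}

\section{Construction of reductions of small degree}

Criterion \ref{smoothing} changes the degree by a controlled amount, but it needs a comb of controlled degree to start from. We obtain one by specialization.

\subsection{Combs in an arbitrary bundle}

\begin{proposition}\label{comb}
For every principal $G$-bundle $P$ there is a comb in $P/B$ of degree $\nu+(g+1)\beta$, where $\langle\alpha,\nu\rangle\in\{0,1\}$ for all $\alpha\in\Phi^+$.
\end{proposition}

\begin{proof}
The stack $\Bun_G$ is smooth, and its connected components are indexed by the cocharacters of $T$ modulo the coroot lattice \cite{DS,Hof}. Each class contains a dominant cocharacter taking only the values $0$ and $1$ on $\Phi^+$. Hence the component of $P$ contains a bundle $P_0$ induced from a $T$-bundle, whose natural reduction $\sigma_0$ to $B$ has degree $\nu$ as in the statement.

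The bundle $\cT_{\sigma_0}$ is a sum of line bundles of degree $0$ or $1$. It therefore has no $H^1$ after twisting by $g$ general points. Apply Criterion \ref{smoothing} to $\sigma_0$, with $D$ general of degree $g+1$. We find that $P_0$ has an unobstructed reduction of degree $\delta=\nu+(g+1)\beta$.

An unobstructed reduction extends along every deformation of the bundle. So the bundles having a reduction of degree $\delta$ include a nonempty open substack of the component of $P$. This substack is dense, since the component is smooth and connected. After a finite base change, we obtain a family of $G$-bundles over a discrete valuation ring with special fibre $P$, and a reduction of degree $\delta$ of its generic fibre.

After a further base change, the reduction has a limit as a stable map \cite{FuP}. This is a map $C\to P/B$ of degree $\delta$, where $C$ is connected and nodal of arithmetic genus $g$, and $C\to X$ has degree one. Exactly one component of $C$ dominates $X$, and it is isomorphic to $X$. As it accounts for the whole genus, the rest of $C$ consists of rational trees, each attached at one point. Thus the limit is a comb.
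\end{proof}

\subsection{Smoothing the comb}

\begin{proof}[Proof of Theorem \ref{mainflag}]
Take a comb as in Proposition \ref{comb}, with handle $\sigma'$. Let $D$ be a reduced divisor of degree $2g+\iota(P)$ avoiding the points of attachment. For $p\in D$ we have
\[
\deg(D-p)\ >\ 2g-2+\mu_{\max}(\ad P).
\]
Since $\ad P$ is self-dual, Serre duality gives $H^1(X,\ad P\,(D-p))=0$. As $\cT_{\sigma'}$ is a quotient of $\ad P$, condition \eqref{hyp} holds. By Criterion \ref{smoothing}, there is an unobstructed reduction of $P$ of degree
\[
\nu+\big(3g+1+\iota(P)\big)\beta .
\]
Part (1) now follows from Lemma \ref{cascade} (1).

For $G=\GL_n$, a reduction to $B$ is a complete flag with line bundle quotients $M_1,\dots,M_n$. The bundles $\sigma^*\cL_\alpha$ are the $M_i\otimes M_j^{-1}$ with $i\ne j$. So (2) is the case $c=2$, $\iota(P)=0$ of (1).
\end{proof}

\section{Deformations of nilpotent fields}

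Let $\cN\subset\fg$ be the nilpotent cone. A section $\varphi$ of $\ad P\otimes L$ lies in $h_P^{-1}(0)$ exactly when it takes its values in $\cN$; we then call $\varphi$ a \textsl{nilpotent field}. A regular nilpotent element lies in only one Borel subalgebra. Hence a nilpotent field which is regular at some point determines a reduction to $B$. The degree of this reduction may jump in a family, and we need a condition which prevents this.

\subsection{Arcs on Du Val singularities}

Let $(Z,o)$ be a Du Val singularity, that is, the germ of $\cc^2/\Gamma$ for a nontrivial finite subgroup $\Gamma\subset\SL_2$. Let $\rho\colon\tilde Z\to Z$ be its minimal resolution, with exceptional curve $E=\bigcup E_j$. We say that an arc through $o$ is \textsl{transverse to $E_0$} if its lift to $\tilde Z$ meets the component $E_0$ transversely, at a smooth point of $E$.

We use the following form of the solution of the Nash problem for surfaces, due to Fern\'andez de Bobadilla and Pe Pereira \cite{FP}. Its equivalence with the bijectivity of the Nash map is proven in \cite{FdB}. The case of quotient singularities, which is all that we need, is due to Pe Pereira \cite{Pe}.

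\begin{theorem}[\cite{FdB,FP,Pe}]\label{nash}
Let $w\colon(\cc^2,0)\to(Z,o)$ be a holomorphic germ with $w(0,\tau)=o$ for all $\tau$. Suppose that the arc $t\mapsto w(t,0)$ is transverse to $E_0$. Then for general small $\tau$, the lift of the arc $t\mapsto w(t,\tau)$ sends $t=0$ to a point of $E_0$.
\end{theorem}

In our application, the nearby arcs are not given to pass through $o$, and they might do so more than once. The next lemma allows for this.

\begin{lemma}\label{wedge}
Let $w\colon(\cc^2,0)\to(Z,o)$ be any holomorphic germ such that the arc $t\mapsto w(t,0)$ is transverse to a component $E_0$. Then $w$ lifts to a holomorphic map to $\tilde Z$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We first check that a small loop around $E_0$ is nontrivial in the local fundamental group $\Gamma$ of $Z\setminus\{o\}$. Otherwise, near a general point of $E_0$, the map $\rho$ would lift to $\cc^2\setminus\{0\}$ on the complement of $E_0$. By Riemann's extension theorem, the lift would extend to a holomorphic map contracting $E_0$ to the origin. The pullback of the standard $2$-form would then vanish along $E_0$. This is impossible, as $\rho$ is crepant.

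For small $\varepsilon$, the circle $|t|=\varepsilon$, $\tau=0$ maps to such a loop. Hence for all small $\tau$, the image of the disc $\Delta_\tau=\{|t|\le\varepsilon\}\times\{\tau\}$ contains $o$. As $\varepsilon$ is arbitrary, $w^{-1}(o)$ contains a curve branch through the origin, and $\tau$ is nonconstant on this branch.

We must show that the meromorphic map $\tilde w=\rho^{-1}\circ w$ is holomorphic. It is enough to do so after a base change $\tau\mapsto\tau^k$. After such a base change and a translation of $t$ by a function of $\tau$, we may assume that $w(0,\tau)=o$ for all $\tau$.

\smallskip
\textit{Step 2.} Resolve the indeterminacy of $\tilde w$ by blowing up points over the origin. The fibre over $\tau=0$ is then the strict transform of $\Delta_0$ plus a compact divisor, which contains every exceptional curve of the blow-up. The image of this divisor is an effective cycle $\Theta$ supported on $E$.

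The boundaries of the discs $\Delta_\tau$ stay away from $E$. Thus the intersection number of the fibre over $\tau$ with $E_j$ does not depend on $\tau$. Writing $\delta_{j0}$ for the Kronecker symbol, we obtain for general $\tau$
\[
\delta_{j0}+\Theta\cdot E_j\ =\ \tilde w_*\Delta_\tau\cdot E_j\ \ge\ \delta_{j0}.
\]
The inequality is clear for $j\ne0$, and follows from Theorem \ref{nash} for $j=0$. Hence $\Theta\cdot\Theta\ge0$. The intersection form on $E$ is negative definite, so $\Theta=0$. Therefore the exceptional locus of the blow-up is mapped to a point, and $\tilde w$ is holomorphic.
\end{proof}

\begin{remark}
For $G=\GL_n$ only the singularity $xy=z^n$ occurs, and Theorem \ref{nash} is not needed. Along a transverse arc $z$ vanishes to order one, so $z\circ w$ is a coordinate on $(\cc^2,0)$. By unique factorization, $x\circ w$ and $y\circ w$ are unit multiples of $(z\circ w)^i$ and $(z\circ w)^{n-i}$ for some $0<i<n$. Then $w$ lifts to the open subset $\cc^*\times\cc$ of $\tilde Z$ with coordinates $x/z^i$ and $z$.
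\end{remark}

\subsection{Transverse nilpotent fields}

We recall some facts about the Springer resolution $\tilde\cN=G\times_B\fn\to\cN$; see Slodowy \cite{Slo}. It is an isomorphism over the regular elements. The nonregular elements of $\fn$ form the union of the hyperplanes $\fn^\alpha$ on which the component along a simple root $\alpha$ vanishes. Thus the exceptional divisor is the union of the $G\times_B\fn^\alpha$. A general element of $\fn^\alpha$ is \textsl{subregular}, meaning that its orbit has codimension two in $\cN$. By the theorem of Brieskorn and Slodowy, over an analytic neighbourhood of a subregular element the Springer resolution has the form
\begin{equation}\label{slice}
\rho\times\mathrm{id}\colon\tilde Z\times U\longrightarrow Z\times U ,
\end{equation}
where $U$ is smooth and $\rho$ is the minimal resolution of a Du Val singularity.

Let $\sigma$ be a reduction of $P$ to $B$. A section $\varphi$ of $\fn_\sigma\otimes L$ has a component $\varphi_\alpha\in H^0(X,\sigma^*\cL_\alpha\otimes L)$ for each simple root $\alpha$.

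\begin{definition}
We call $\varphi\in H^0(X,\fn_\sigma\otimes L)$ \textsl{transverse} if the $\varphi_\alpha$ have only simple zeros, no two of them have a common zero, and $\varphi$ is subregular at each of these zeros.
\end{definition}

\begin{lemma}\label{general}
Suppose that $\fn_\sigma\otimes L$ is globally generated, and let $S\subset X$ be finite. Then a general section is transverse, and is regular at all points of $S$.
\end{lemma}

\begin{proof}
Consider the elements of $\fn$ which lie in two of the $\fn^\alpha$, or are neither regular nor subregular. They form a closed $B$-invariant cone of codimension at least two. A general section of a globally generated bundle over a curve avoids the associated locus. Next, for each $\alpha$ the components $\varphi_\alpha$ form a linear system without base points. By Bertini's theorem, a general member has simple zeros, none of them in $S$.
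\end{proof}

\begin{proposition}\label{rigid}
Let $\varphi_0\in H^0(X,\fn_\sigma\otimes L)$ be transverse, and let $\varphi_\tau$ be a holomorphic family of nilpotent fields on $P$ through $\varphi_0$, parametrized by a disc. Then for small $\tau$ there is a holomorphic family of reductions $\sigma_\tau$ with $\sigma_0=\sigma$, such that $\varphi_\tau\in H^0(X,\fn_{\sigma_\tau}\otimes L)$.
\end{proposition}

\begin{proof}
Near a point $x\in X$, choose a coordinate $t$, a trivialization of $L$, and a trivialization of $P$ compatible with $\sigma$. The family becomes a map $(t,\tau)\mapsto\varphi_\tau(t)\in\cN$. We claim that it lifts to $\tilde\cN$ near $(x,0)$. This is clear if $\varphi_0(x)$ is regular.

Otherwise $\varphi_0(x)$ is subregular. Exactly one simple root component of $\varphi_0$ vanishes at $x$, and it does so to first order. Hence the arc $t\mapsto[1,\varphi_0(t)]\in G\times_B\fn$ meets the exceptional divisor transversely at a smooth point. In terms of \eqref{slice}, the projection of the family to $Z$ therefore satisfies the hypothesis of Lemma \ref{wedge}. The claim follows.

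A lift is uniquely determined on the dense set where $\varphi_\tau(t)$ is regular, so the local lifts agree on overlaps. As $X$ is compact, they define the required reductions for all small $\tau$.
\end{proof}

\section{Description of the fibres of the Hitchin map}

\subsection{A criterion for surjectivity}

\begin{criterion}\label{surj}
Suppose that $H^1(X,\ad P\otimes L)=0$ and $\deg L\ge2g-1$. Suppose also that $P$ has an unobstructed reduction $\sigma$ with
\[
\deg L+\deg\sigma^*\cL_\alpha\ \ge\ 2g\quad\text{for all }\alpha\in\Phi^+ .
\]
Then the conclusions (1) and (2) of Theorem \ref{mainG} hold for $P$ and $L$.
\end{criterion}

\begin{proof}
Put $m=\deg L$ and $e=|\Phi^+|(m-2g+2)$. We have $\dim G=2|\Phi^+|+r$ and $\sum d_i=|\Phi^+|+r$. So by Riemann--Roch,
\[
h^0(X,\ad P\otimes L)-\dim\cB\ =\ \dim G\cdot(m-g+1)-\sum_{i=1}^r(d_im-g+1)\ =\ e .
\]
Thus every component of every fibre of $h_P$ has dimension at least $e$.

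\smallskip
\textit{Step 1.} We construct a family of nilpotent fields of dimension $e$. Let $\mathcal R$ be the scheme of unobstructed reductions of $P$ with the same degree as $\sigma$. It is smooth of dimension $\chi(\cT_\sigma)$. For $\sigma'\in\mathcal R$, the bundle $\fn_{\sigma'}\otimes L$ is filtered by line bundles of degree at least $2g$. Hence it is globally generated and has no $H^1$. The spaces $H^0(X,\fn_{\sigma'}\otimes L)$ therefore form a vector bundle $\mathcal V\to\mathcal R$, which maps to $h_P^{-1}(0)$. Since $\fn_\sigma$ and $\cT_\sigma$ are dual,
\[
\dim\mathcal V\ =\ \chi(\cT_\sigma)+\chi(\fn_\sigma\otimes L)\ =\ e .
\]

\smallskip
\textit{Step 2.} By Lemma \ref{general}, there is a transverse $\varphi_0\in H^0(X,\fn_\sigma\otimes L)$ which is regular at the points of $S$. We claim that $h_P^{-1}(0)$ has dimension $e$ at $\varphi_0$.

Suppose that a component of larger dimension passes through $\varphi_0$. It is not contained in the closure of the image of $\mathcal V$. So there is a holomorphic family $\varphi_\tau$ of nilpotent fields through $\varphi_0$, such that $\varphi_\tau$ lies outside this image for $\tau\ne0$. Proposition \ref{rigid} provides a family of reductions $\sigma_\tau$ through $\sigma$ with $\varphi_\tau\in H^0(X,\fn_{\sigma_\tau}\otimes L)$. For small $\tau$, these have the same degree as $\sigma$, and are unobstructed by semicontinuity. Thus $\varphi_\tau$ lies in the image of $\mathcal V$, a contradiction.

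\smallskip
\textit{Step 3.} Let $\Omega\subset H^0(X,\ad P\otimes L)$ be the set of those $\varphi$ which are regular at the points of $S$, and at which the fibre of $h_P$ has dimension $e$. It is open and invariant under scalars, and it contains $\varphi_0$ by Step 2.

The restriction $h_P|_\Omega$ is a morphism of smooth varieties whose fibres have the expected dimension. Hence it is flat, and in particular open. Its image is an open neighbourhood of $0\in\cB$, invariant under the action
\[
z\cdot(s_1,\dots,s_r)=(z^{d_1}s_1,\dots,z^{d_r}s_r)
\]
of $\cc^*$. All the $d_i$ are positive, so this image is the whole of $\cB$. Thus every fibre of $h_P$ meets $\Omega$, which gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainG}]
The hypothesis gives $\deg L>2g-2+\mu_{\max}(\ad P)$, so $H^1(X,\ad P\otimes L)=0$. The reduction of Theorem \ref{mainflag} (1) satisfies $\deg L+\deg\sigma^*\cL_\alpha\ge2g$ for every root $\alpha$. We conclude by Criterion \ref{surj}.
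\end{proof}

\subsection{Vector bundles and spectral curves}

\begin{proof}[Proof of Theorem \ref{mainvb}]
We may assume $n\ge2$. Part (1) is Theorem \ref{mainG} for $G=\GL_n$, where $c=2$ and $\iota(P)=0$.

(2) Let $S\subset X$ be the image of the singular locus of $X_s$. It is finite, as $X_s$ is reduced. By Theorem \ref{mainG} (2), there is a map $\varphi\colon V\to V\otimes L$ with characteristic polynomial $s$ which is regular at the points of $S$. By the Cayley--Hamilton theorem, $\varphi$ makes $V$ into a module over $\pi_*\cO_{X_s}$. Thus $V=\pi_*M$ for a torsion-free sheaf $M$ of rank one on each component of $X_s$, as in \cite{BNR}.

The sheaf $M$ is invertible at the smooth points of $X_s$. For $x\in S$, the endomorphism $\varphi(x)$ has a cyclic vector. By Nakayama's lemma, near $x$ there is a surjection of modules $\pi_*\cO_{X_s}\to V$. It is an isomorphism, since both sides are locally free of rank $n$ over $\cO_X$. Hence $M$ is invertible everywhere.

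(3) We have $\pi_*\cO_{X_s}=\bigoplus_{i=0}^{n-1}L^{-i}$, so the line bundle $M$ in (2) has degree $d+\binom n2\deg L$. The map $\pi_*$ is defined at every line bundle with semistable direct image. As $V$ was an arbitrary semistable bundle, the map is surjective.
\end{proof}

For the trivial bundle, only one smoothing is needed. We obtain the following analogue of Dixon's theorem.

\begin{corollary}\label{trivial}
Suppose $\deg L\ge4g+2$. Then for every $n$, each polynomial $y^n+s_1y^{n-1}+\dots+s_n$ with $s_i\in H^0(X,L^i)$ is the characteristic polynomial of an $n\times n$ matrix with entries in $H^0(X,L)$. In particular, every section of $L^n$ is the determinant of such a matrix.
\end{corollary}

\begin{proof}
Apply Criterion \ref{smoothing} to a constant flag in $\cO_X^{\oplus n}$, with $D$ general of degree $g+1$. This gives an unobstructed reduction $\sigma$ of degree $(g+1)\beta$, so that $|\deg\sigma^*\cL_\alpha|\le2g+2$. Now use Criterion \ref{surj}.
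\end{proof}

\begin{remark}\label{notflat}
In Theorem \ref{mainvb} (1), one cannot require all the components to have the expected dimension. Take $V=\cO_X^{\oplus n}$ with $n\ge2$. The maps $V\to V\otimes L$ which are strictly triangular with respect to some constant flag form a family of dimension $\binom n2(h^0(X,L)+1)$. This exceeds the expected dimension by at least $\binom n2g$, whatever the degree of $L$.
\end{remark}

\subsection{Lower bounds}\label{bounds}

Theorem \ref{mainvb} and Corollary \ref{trivial} fail in degree $2g$, on every curve and in every rank $n\ge2$. To see this, take $L=K_X(x+x')$ with $x\ne x'$. The sections of $L$ do not separate $x$ and $x'$, while $L^2$ is very ample. So there is a section $s_2$ of $L^2$ outside the image of $\mathrm{Sym}^2H^0(X,L)$. It cannot be a coefficient of the characteristic polynomial of a matrix with entries in $H^0(X,L)$.

For Theorem \ref{mainflag}, note that the stack of $B$-bundles with the same degree as $\sigma$ has dimension $\dim\Bun_G+\chi(\cT_\sigma)$. Hence every reduction of a very general $G$-bundle satisfies $\chi(\cT_\sigma)\ge0$. This says that the average of $-\deg\sigma^*\cL_\alpha$ over $\Phi^+$ is at least $g-1$.

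For vector bundles, the best constants valid in all ranks therefore lie in the following ranges.
\[
\begin{array}{l|c|c}
 & \text{at least} & \text{at most}\\ \hline
\text{Threshold for $\deg L$, all semistable bundles} & 2g+1 & 8g+3\\
\text{Threshold for $\deg L$, trivial bundles} & 2g+1 & 4g+2\\
\text{Bound on $|\deg M_i-\deg M_j|$ in a suitable flag} & g-1 & 6g+3
\end{array}
\]
We do not know whether Theorem \ref{mainvb} holds whenever $\deg L\ge2g+1$.

\end{document}
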